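\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{\Large\textbf{Global solutions of the three-dimensional stochastic Lagrangian Navier--Stokes system with a fractional perturbation of the noise}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The periodic Navier--Stokes equations are equivalent to a stochastic system in which the velocity is an expectation along a Brownian flow of volume-preserving diffeomorphisms. We add to the Brownian motion an arbitrarily small fractional Brownian motion of Hurst index $H\le 2/5$. We prove that in three dimensions the system then has a unique global solution, smooth in space, for all smooth initial data and forces. The estimate behind this result fails for $2/5<H<1/2$. As the perturbation is removed, the solutions converge along subsequences to Leray--Hopf solutions.
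\end{abstract}

\section{Introduction}

On the torus $\T^3=(\R/2\pi\mathbb Z)^3$, consider the Navier--Stokes equations
\begin{equation}\label{ns}
\partial_tu+u\cdot\nabla u+\nabla p=\nu\Delta u+f,\qquad \dv u=0,\qquad u(0)=u_0,
\end{equation}
with smooth $u_0$ and $f$. Cruzeiro and Shamarova \cite{CS} related \eqref{ns} to a forward-backward SDE on the group of volume-preserving diffeomorphisms. Take their noise along the constant vector fields, restore the original direction of time, and include the force. Their representation \cite[Section 5.1]{CS} then becomes
\begin{equation}\label{sys}
\begin{cases}
\displaystyle Z^t_s(x)=x-\int_s^t u\bigl(r,Z^t_r(x)\bigr)\,dr-(B_t-B_s),\qquad 0\le s\le t,\\[2mm]
\displaystyle u(t)=\E\Bigl[u_0\circ Z^t_0+\int_0^t(f-\nabla p)(s)\circ Z^t_s\,ds\Bigr],\\[2mm]
\dv u=0,
\end{cases}
\end{equation}
where $B=\sqrt{2\nu}\,W$ and $W$ is a Brownian motion. The unknowns $u$ and $p$ are deterministic.

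It was proposed in \cite{CS} to study the stochastic system in place of the PDE. As long as $B$ is Brownian, however, \eqref{sys} has exactly the singularities of \eqref{ns}. Solutions of the Navier--Stokes equations that blow up under a smooth force have recently been constructed \cite{OAI,LR}. Blow-up without a force has been announced by Alp\"oge and Buckmaster (see \cite[Section 1.4]{LR}).

Unlike the PDE, system \eqref{sys} makes sense for any continuous process $B$. We show that a small change of $B$ makes it globally solvable. Let
\begin{equation}\label{noise}
B_t=\sqrt{2\nu}\,W_t+\eps B^H_t,\qquad \nu\ge0,\quad \eps>0,
\end{equation}
where $B^H$ is an independent fractional Brownian motion of Hurst index $H$. Our main result, Theorem \ref{main}, says that \emph{for $H\le 2/5$ and every $\eps>0$, system \eqref{sys} on $\T^3$ has a unique global solution, smooth in space, for all smooth $u_0$ and $f$}. There is no restriction on the size of the data, and $\nu=0$ is allowed. We also obtain an energy inequality which controls $\nabla u$ in $L^{1/H}_tL^2_x$ (Theorem \ref{ineq}), and we recover \eqref{ns} as $\eps\to0$ (Theorem \ref{limit}). The exponent $2/5$ is the exact threshold for our estimate of $\nabla u$ (Theorem \ref{sharp}). The appendix treats $\T^d$ for $H<2/(d+2)$.

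The proof rests on the following observation. A fractional Brownian motion with $H<1/2$ is, in law, the sum of a Brownian motion with time-dependent diffusivity $\mu(t)$ and an independent remainder. Here $\mu$ may be \emph{any} nonnegative function in a fixed ball of $L^{1/(1-2H)}$. Conditioning on the remainder turns $\mu$ into a viscosity, and the remainder itself acts only by translations. Since $u$ is deterministic and does not depend on the decomposition, $\mu$ can be chosen after $u$ is known. We make it large at the times when $\nabla u$ is large.

The description of fluids by diffeomorphism groups is due to Arnold \cite{Ar} and Ebin and Marsden \cite{EM}. Other stochastic Lagrangian formulations with Brownian noise are given in \cite{CI,DQT,DHL}, and with L\'evy noise in \cite{Zh}. The closest earlier work is that of Hao, R\"ockner and Zhang \cite{HRZ}, who put a fractional Brownian motion into the vorticity representation. They proved global well-posedness of the resulting forward system in two dimensions for $H<1/2$, with a finite measure as the initial vorticity. They do not treat three dimensions. Note that representations which are equivalent for Brownian noise give different systems for non-Markovian noise.

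The regularizing effect of fractional noise on ordinary differential equations is well known \cite{CG,GG}. For the three-dimensional stochastic Navier--Stokes equations, suitable spatially oscillating transport noise prevents blow-up with high probability \cite{FL,Ag}. A spatially constant transport noise cannot do this, because a change of frame removes it (cf.\ \cite{FGP}). In \eqref{sys} it has an effect because of the expectation. The noise $\eps B^H$ damps the Fourier mode $k$ in a time of order $|k|^{-1/H}$, so $H=2/5$ corresponds to the hyperviscosity $(-\Delta)^{5/4}$ of Lions \cite{Li}. No L\'evy noise reaches this order. Our choice of $\mu$ imitates the enstrophy-dependent viscosity of Ladyzhenskaya \cite{La}, although here it is a device of the proof and not a part of the model. The Gaussian inequality that we use is from \cite{MMV}.

We do not prove regularity for \eqref{ns}: for $\eps>0$, system \eqref{sys} is a different equation, with memory, and our bounds degenerate as $\eps\to0$. We also leave open whether solutions can blow up for $2/5<H<1/2$. We know of no earlier global regularity theorem for large three-dimensional data in a stochastic Lagrangian system where only the law of the driving path is changed.

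\section{Translations of the torus and the fractional noise}

We write $\la\cdot,\cdot\ra$ and $\|\cdot\|$ for the inner product and the norm of $L^2(\T^3)$. The Sobolev space $\HH^j$ has the norm $\|\phi\|_j=\|(1-\Delta)^{j/2}\phi\|$ and the inner product $\la\cdot,\cdot\ra_j$. Let $P$ be the orthogonal projection onto divergence-free fields, and let $Q=I-P$ be the projection onto gradients. The letter $C$ denotes constants which depend at most on a Sobolev index. The letter $K$ denotes constants which may also depend on the data, $T$, $\nu$, $\eps$ and $H$.

For $y\in\R^3$ put $\tau_y\phi=\phi(\cdot-y)$. For a path $b$ in $\R^3$ and a time-dependent field $\phi$, put
\[
\phi^b(t,x)=\phi(t,x+b_t).
\]
Translations preserve all the norms that we use, and they commute with derivatives, $P$ and $Q$. Also, $\|\tau_y\phi-\phi\|\le|y|\,\|\nabla\phi\|$.

Throughout, $0<H<1/2$. The coordinates of $B^H$ are independent centred continuous Gaussian processes which start at $0$, and their increments over $[s,t]$ have variance $|t-s|^{2H}$.

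\begin{lem}[\cite{MMV}]\label{mmv}
There is $c_H>0$ such that, for each coordinate $b$ of $B^H$ and each compactly supported step function $\varphi$ on $[0,\infty)$,
\[
\E\Bigl(\int\varphi\,db\Bigr)^2\ge 2c_H\|\varphi\|_{L^{1/H}}^2 .
\]
\end{lem}

\begin{proof}
Extend $\varphi$ by zero. The left side is a positive constant times $\int_\R|\hat\varphi(\xi)|^2|\xi|^{1-2H}d\xi$ (see \cite{PT}). The claim is therefore the Sobolev embedding $\dot\HH^{1/2-H}(\R)\subset L^{1/H}(\R)$.
\end{proof}

Put
\[
\kappa=c_H\eps^2,\qquad q=\frac1{1-2H}.
\]
We call a deterministic function $\mu\ge0$ on $[0,T]$ \emph{admissible} if $\|\mu\|_{L^q(0,T)}\le\kappa$.

Let $\sigma\ge0$ be deterministic and integrable on $[0,T]$. A \emph{splitting with viscosity $\sigma$} is a pair $(R,N)$ of independent continuous processes, on some probability space, such that $R+N$ has the law of $B$ on $[0,T]$ and
\[
N_t=\int_0^t\sqrt{2\sigma(s)}\,d\widetilde W_s
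\]
for a Brownian motion $\widetilde W$. For example, $(B,0)$ has viscosity $0$, and $(\eps B^H,\sqrt{2\nu}\,W)$ has viscosity $\nu$.

\begin{lem}\label{split}
For every admissible $\mu$ there is a splitting with viscosity $\nu+\mu$.
\end{lem}

\begin{proof}
With $b$ as in Lemma \ref{mmv}, let $\Gamma(s,t)=\eps^2\E[b_sb_t]-2\int_0^{s\wedge t}\mu$. Take $\xi_i\in\R$ and $t_i\in[0,T]$, and put $\varphi=\sum_i\xi_i\mathbf 1_{[0,t_i]}$. Since $1/q+2H=1$, Lemma \ref{mmv} and H\"older's inequality give
\[
\sum_{i,l}\xi_i\xi_l\,\Gamma(t_i,t_l)=\eps^2\E\Bigl(\int\varphi\,db\Bigr)^2-2\int\mu\varphi^2\ge2\bigl(\kappa-\|\mu\|_{L^q}\bigr)\|\varphi\|^2_{L^{1/H}}\ge0 .
\]
Thus $\Gamma$ is a covariance. Let $R$ have three independent centred Gaussian coordinates with this covariance. Then $\E|R_t-R_s|^2\le3\eps^2|t-s|^{2H}$, so $R$ has a continuous version. Take $N$ independent of $R$, with $\sigma=\nu+\mu$. The centred Gaussian processes $R+N$ and $B$ have the same covariance.
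\end{proof}

The next lemma is needed only for the pressure. We realize $B^H$ by the formula of Mandelbrot and Van Ness \cite{MVN},
\[
B^H_t=c\int_{-\infty}^t\bigl[(t-\rho)^{H-1/2}-(-\rho)_+^{H-1/2}\bigr]\,d\beta_\rho ,
\]
where $\beta$ is a two-sided Brownian motion independent of $W$ and $c$ depends only on $H$. Let $\mathcal F_s$ be generated by the increments of $W$ and $\beta$ up to time $s$.

\begin{lem}\label{char}
For $k\in\mathbb Z^3\setminus\{0\}$ let $\Phi_{s,t}=\E[e^{-ik\cdot(B_t-B_s)}\mid\mathcal F_s]$. Then, for $0\le s\le t\le t'\le T$ and with $K$ independent of $k$,
\[
\|\Phi_{s,t'}-\Phi_{s,t}\|_{L^2(\Omega)}\le K|k|^2\int_t^{t'}(r-s)^{H-1}dr .
\]
\end{lem}

\begin{proof}
The increment $B_t-B_s$ is the sum of the $\mathcal F_s$-measurable vector
\[
\Theta_{s,t}=\eps c\int_{-\infty}^s\bigl[(t-\rho)^{H-1/2}-(s-\rho)^{H-1/2}\bigr]\,d\beta_\rho
\]
and a centred Gaussian vector independent of $\mathcal F_s$. Hence
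\[
\Phi_{s,t}=\exp\bigl(-ik\cdot\Theta_{s,t}-|k|^2\psi(t-s)\bigr),\qquad \psi(r)=\nu r+\frac{\eps^2c^2}{4H}\,r^{2H}.
\]
We have $0\le\psi'(r)\le Kr^{H-1}$ on $(0,T]$. By It\^o's isometry and Minkowski's inequality,
\[
\|\Theta_{s,t'}-\Theta_{s,t}\|_{L^2(\Omega)}\le K\int_t^{t'}\Bigl(\int_{-\infty}^s(r-\rho)^{2H-3}d\rho\Bigr)^{1/2}dr\le K\int_t^{t'}(r-s)^{H-1}dr .
\]
The exponential is $1$-Lipschitz on the left half-plane, and the claim follows.
\end{proof}

\section{The stochastic system on the group of diffeomorphisms of the 3D torus}

We assume that $u_0$ is smooth and divergence-free, and that $f\in C([0,\infty);\HH^j)$ for all $j$. We also assume $\dv f=0$, since the gradient part of $f$ can be absorbed into the pressure.

A \emph{solution of \eqref{sys} on $[0,T]$} is a deterministic pair
\[
u\in\bigcap_jC([0,T];\HH^j),\qquad p\in\bigcap_jL^\infty(0,T;\HH^j),\qquad \int_{\T^3}p\,dx=0,
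\]
which satisfies \eqref{sys} for $t\le T$. For such $u$, the first equation of \eqref{sys} is solved path by path, and each $Z^t_s$ is a smooth volume-preserving diffeomorphism. A \emph{global solution} is a solution on every $[0,T]$.

We pass to the frame that moves with the noise. Let $\Pi$ be either the identity or the projection $\Pi_n$ onto the frequencies $|k|\le n$. Let $a,g\in\bigcap_jL^\infty(0,T;\HH^j)$ be deterministic vector fields with $\dv a=0$ and $\Pi g=g$. For a continuous path $b$, denote by $v[b]$ the solution of the linear equation
\begin{equation}\label{lin}
\partial_tv+\Pi(a^b\cdot\nabla v)=g^b,\qquad v(0)=\Pi u_0 .
\end{equation}
The field $v$ need not be divergence-free. Recall the commutator estimate \cite{KP}: for integers $j\ge3$,
\begin{equation}\label{kp}
|\la a\cdot\nabla v,v\ra_j|\le C\bigl(\|\nabla a\|_{L^\infty}\|v\|_j+\|a\|_j\|\nabla v\|_{L^\infty}\bigr)\|v\|_j .
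\end{equation}
It shows that $v[b]$ and $\partial_tv[b]$ are bounded in every $\HH^j$, by constants which depend only on $T$ and on norms of $a$, $g$ and $u_0$. The same estimate, applied to differences, shows that $v[b](t)$ is a continuous function of $b|_{[0,t]}$. We put
\[
\bar v(t)=\E\bigl[\tau_{B_t}v[B](t)\bigr].
\]

\begin{lem}\label{euler}
Let $(u,p)$ have the regularity of a solution, with $\dv u=0$. Take $\Pi=I$, $a=u$ and $g=f-\nabla p$. Then $(u,p)$ solves \eqref{sys} if and only if $u=\bar v$.
\end{lem}

\begin{proof}
The curve $X_s=Z^t_s(x+B_t)-B_s$ satisfies $\dot X_s=u^B(s,X_s)$ and $X_t=x$. Integrating \eqref{lin} along it, we get
\[
v[B](t,x)=u_0(X_0)+\int_0^tg(s,X_s+B_s)\,ds .
\]
So $\tau_{B_t}v[B](t)$ is the random field under the expectation in \eqref{sys}.
\end{proof}

\begin{lem}\label{avg}
Let $(R,N)$ be a splitting with viscosity $\sigma$. There is a random field $w$, a function of $R$, such that
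\begin{equation}\label{weq}
\partial_tw+\Pi(a^R\cdot\nabla w)=\sigma(t)\Delta w+g^R,\qquad w(0)=\Pi u_0,
\end{equation}
and
\begin{equation}\label{mean}
\bar v(t)=\E[\tau_{R_t}w(t)] .
\end{equation}
It satisfies $\Pi w=w$ and is bounded in every $\HH^j$ by a deterministic constant.
\end{lem}

\begin{proof}
Fix a path $b$ and let $m(t)=\tau_{N_t}v[b+N](t)$. This process is adapted to $N$ and bounded in every $\HH^j$. It\^o's formula, applied to each Fourier coefficient, gives
\[
dm=\bigl(\sigma\Delta m-\Pi(a^b\cdot\nabla m)+g^b\bigr)dt-dN_t\cdot\nabla m .
\]
The coefficients $a^b$ and $g^b$ are deterministic, and the last term is a martingale. Hence $w[b]=\E m$ solves \eqref{weq} with $b$ in place of $R$. Put $w=w[R]$. By independence,
\[
\E[\tau_{R_t}w(t)]=\E\bigl[\tau_{R_t+N_t}v[R+N](t)\bigr]=\bar v(t).\qedhere
\]
\end{proof}

By \eqref{mean}, every deterministic field $\phi$ satisfies
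\begin{equation}\label{pair}
\E\la\phi^R,w\ra=\la\phi,\bar v\ra .
\end{equation}
This identity will remove the pressure from our estimates.

\begin{rem}
Suppose that $\eps=0$ and take $R=0$, $\sigma=\nu$. Then $w=\bar v$. Lemmas \ref{euler} and \ref{avg}, with uniqueness for \eqref{weq}, show that \eqref{sys} is equivalent to \eqref{ns}.
\end{rem}

\section{Constructing a global solution}

For $T>0$ put
\[
M=\|u_0\|+\int_0^T\|f\|\,dt .
\]

\begin{thm}\label{main}
Let $\nu\ge0$, $\eps>0$ and $0<H\le2/5$. For all $u_0$ and $f$ as above, system \eqref{sys} with the noise \eqref{noise} has a unique global solution. There is an absolute constant $C$ such that, for every $T>0$,
\begin{equation}\label{bound}
\|\nabla u(T)\|\le\exp\Bigl(\frac{CM^4T^{4-10H}}{\kappa^5}\Bigr)\Bigl(\min\Bigl\{\|\nabla u_0\|,\frac{2M}{\sqrt\kappa\,T^H}\Bigr\}+\int_0^T\|\nabla f\|\,dt\Bigr).
\end{equation}
\end{thm}

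We prove the theorem after Lemmas \ref{approx}--\ref{pressure}.

\subsection{The approximating system}

We truncate the frequencies and replace the constraint by a penalty. The \emph{system of order $n$} is
\begin{equation}\label{gal}
\begin{gathered}
\partial_tv+\Pi_n(u^B\cdot\nabla v)=(\Pi_nf-G)^B,\qquad v(0)=\Pi_nu_0,\\
\bar v(t)=\E[\tau_{B_t}v(t)],\qquad u=P\bar v,\qquad G=nQ\bar v .
\end{gathered}
\end{equation}

\begin{lem}\label{approx}
System \eqref{gal} has a solution on $[0,\infty)$. The fields $u$ and $G$ are continuous in time, and $v=v[B]$ for $\Pi=\Pi_n$, $a=u$ and $g=\Pi_nf-G$.
\end{lem}

\begin{proof}
Let $V_n$ be the range of $\Pi_n$, which has finite dimension. Then \eqref{gal} is an ordinary differential equation in $L^2(\Omega;V_n)$. Its right side is continuous in $t$. Because $u$ is deterministic, it is Lipschitz in $v$ on bounded sets. The local solution satisfies
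\[
\frac12\frac d{dt}\E\|v\|^2=\la f,\bar v\ra-n\|Q\bar v\|^2\le\|f\|\,(\E\|v\|^2)^{1/2},
\]
so it is global. The last claim is uniqueness for the linear equation \eqref{lin}.
\end{proof}

By a \emph{solution of order $\infty$} we mean a solution of \eqref{sys}. In that case we put $\Pi=I$ and $G=\nabla p$, and we have $\bar v=u$ by Lemma \ref{euler}.

\subsection{The choice of the viscosity}

Fix a solution of order $n\le\infty$ on $[0,T]$. Take any splitting, with viscosity $\sigma$, and let $w$ be given by Lemma \ref{avg} for $a=u$ and $g=\Pi f-G$. The field $w$ depends on the splitting, but $u$ does not.

Let $D$ be one of the operators $I$, $\nabla$, $(1-\Delta)^{j/2}$. By \eqref{mean} and Jensen's inequality,
\begin{equation}\label{jensen}
\|Du\|^2\le\|D\bar v\|^2\le\E\|Dw\|^2 .
\end{equation}
By \eqref{pair}, $\E\la DG^R,Dw\ra=\la DG,D\bar v\ra$. This equals $n\|DQ\bar v\|^2$ for finite $n$, and $0$ for $n=\infty$. Likewise $\E\la Df^R,Dw\ra=\la Df,Du\ra$. So \eqref{weq} gives, for almost every $t$,
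\begin{equation}\label{basic}
\frac12\frac d{dt}\E\|Dw\|^2+\sigma\,\E\|\nabla Dw\|^2\le-\E\la D(u^R\cdot\nabla w),Dw\ra+\la Df,Du\ra .
\end{equation}
We write
\[
\ell(t)=\|\nabla u(t)\|,\qquad Y(t)=\E\|\nabla w(t)\|^2\ge\ell(t)^2 .
\]

\begin{lem}\label{energy}
For every splitting and every $t\le T$,
\[
\frac12\E\|w(t)\|^2+\int_0^t\sigma Y\,ds\le\frac12\|u_0\|^2+\int_0^t\la f,u\ra\,ds\le\frac12M^2 .
\]
\end{lem}

\begin{proof}
For $D=I$ the transport term in \eqref{basic} vanishes. This gives the first inequality. Together with \eqref{jensen}, it also gives $\|u(t)\|\le\|u_0\|+\int_0^t\|f\|$, which implies the second.
\end{proof}

Now let $H\le2/5$, so that $q\le5$. Put $\kappa_T=\kappa T^{2H-4/5}$ and $A=\|\ell\|_{L^{5/2}(0,T)}$, and define
\begin{equation}\label{mustar}
\mu_*(t)=\frac{\kappa_T}4\Bigl(\frac{\ell(t)}A\Bigr)^{1/2}+\mu_0,\qquad \mu_0=\frac{\kappa_T}{4}\,T^{-1/5}.
\end{equation}
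The first term is omitted if $A=0$. Each term has $L^5(0,T)$ norm at most $\kappa_T/4$. By H\"older's inequality,
\begin{equation}\label{half}
\|\mu_*\|_{L^q(0,T)}\le T^{4/5-2H}\|\mu_*\|_{L^5(0,T)}\le\kappa/2 .
\end{equation}
In particular, $\mu_*$ is admissible.

\begin{lem}\label{h1}
Let $H\le2/5$. For any splitting with viscosity $\sigma\ge\mu_*$ and any $0\le s\le t\le T$,
\[
Y(t)^{1/2}\le\exp\bigl(CM^4\kappa_T^{-5}\bigr)\Bigl(Y(s)^{1/2}+\int_s^t\|\nabla f\|\,dr\Bigr).
\]
Moreover, \eqref{bound} holds for solutions of every order.
\end{lem}

\begin{proof}
By Lemma \ref{energy},
\[
\frac{\kappa_T}4A^2\le\int_0^T\mu_*\ell^2\,dt\le\frac12M^2 .
\]
Therefore
\begin{equation}\label{key}
\int_0^T\mu_*^{-3}\ell^4\,dt\le\frac{64A^{3/2}}{\kappa_T^3}\int_0^T\ell^{5/2}dt=\frac{64A^4}{\kappa_T^3}\le\frac{256M^4}{\kappa_T^5}.
\end{equation}
The field $u^R$ is divergence-free, $\|\nabla u^R\|=\ell$, and $\nabla w$ has zero mean. The inequalities of Ladyzhenskaya and Young give
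\begin{align*}
|\la\nabla(u^R\cdot\nabla w),\nabla w\ra|&\le\ell\,\|\nabla w\|_{L^4}^2\le C\ell\,\|\nabla w\|^{1/2}\|\nabla^2w\|^{3/2}\\
&\le\mu_*\|\nabla^2w\|^2+C\mu_*^{-3}\ell^4\|\nabla w\|^2 .
\end{align*}
So \eqref{basic} with $D=\nabla$ yields
\[
\tfrac12Y'\le C\mu_*^{-3}\ell^4\,Y+\|\nabla f\|\,Y^{1/2}.
\]
Gronwall's lemma and \eqref{key} prove the first claim.

For the second, use the splitting with $\sigma=\nu+\mu_*$ from Lemma \ref{split}. We have $Y(0)\le\|\nabla u_0\|^2$. Lemma \ref{energy} gives
\[
\min_{[0,T]}Y\le\frac{M^2}{2\mu_0T}=\frac{2M^2}{\kappa T^{2H}}.
\]
Apply the first claim with $t=T$ and with $s$ a point where $Y$ is minimal. Since $\kappa_T^{-5}=\kappa^{-5}T^{4-10H}$, this is \eqref{bound}.
\end{proof}

\begin{lem}\label{high}
Let $H\le2/5$. For every $j$ there is $K_j$, independent of $n$, such that
\[
\sup_{t\le T}\bigl(\|u(t)\|_j^2+\E\|v(t)\|_j^2\bigr)\le K_j .
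\]
\end{lem}

\begin{proof}
Take $\sigma=\nu+\mu_*\ge\mu_0$ and put $y_j=\E\|w\|_j^2$. Lemmas \ref{energy} and \ref{h1} bound $y_1$. For $j\ge2$,
\[
\|u^R\cdot\nabla w\|_{j-1}\le C\|u\|_{j-1}\|w\|_j^{1/2}\|w\|_{j+1}^{1/2}.
\]
For $j\ge3$ this holds because $\HH^{j-1}$ is an algebra. For $j=2$ it follows from $\HH^1\subset L^6$ and
\[
\|\nabla w\|_{L^\infty}+\|\nabla^2w\|_{L^3}\le C\|w\|_2^{1/2}\|w\|_3^{1/2}.
\]
Hence
\[
|\la u^R\cdot\nabla w,w\ra_j|\le\mu_0\|w\|_{j+1}^2+C\mu_0^{-3}\|u\|_{j-1}^4\|w\|_j^2 .
\]
Since $\|w\|_{j+1}^2=\|w\|_j^2+\|\nabla w\|_j^2$, inequalities \eqref{jensen} and \eqref{basic} give
\[
\tfrac12y_j'\le\bigl(\mu_0+C\mu_0^{-3}y_{j-1}^2\bigr)y_j+\|f\|_j\,y_j^{1/2}.
\]
By induction, all the $y_j$ are bounded, and hence so are all the $\|u\|_j$.

Finally, use the splitting $(B,0)$, for which $w=v$. For $j\ge3$, \eqref{basic} and \eqref{kp} give
\[
\frac12\frac d{dt}\E\|v\|_j^2\le C\|u\|_j\,\E\|v\|_j^2+\|f\|_j\|u\|_j .
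\]
This bounds $\E\|v\|_j^2$.
\end{proof}

\subsection{The pressure}

The noise has memory, so the pressure is determined by a Volterra equation.

\begin{lem}\label{pressure}
Suppose that the bounds of Lemma \ref{high} hold. Then, for every $j$, $\sup_{t\le T}\|G(t)\|_j$ is bounded uniformly in $n<\infty$.
\end{lem}

\begin{proof}
Put $F(s)=\Pi_n\bigl(f(s)-u(s)\cdot\nabla\tau_{B_s}v(s)\bigr)$. This field is $\mathcal F_s$-measurable. It is bounded in every $L^2(\Omega;\HH^j)$, uniformly in $s$ and $n$. By \eqref{gal},
\[
\tau_{B_t}v(t)=\tau_{B_t}\Pi_nu_0+\int_0^t\tau_{B_t-B_s}(F-G)(s)\,ds .
\]
The field $G$ has zero mean. For $k\ne0$, let $G_k$ and $F_k$ be the Fourier coefficients of $G$ and $QF$. Apply $Q$ and take expectations. Since $Qu_0=0$, we obtain
\begin{equation}\label{volt}
\frac1nG_k(t)+\int_0^t\chi(t-s)G_k(s)\,ds=h(t),
\end{equation}
where
\[
\chi(t)=\exp\Bigl(-|k|^2\bigl(\nu t+\tfrac12\eps^2t^{2H}\bigr)\Bigr),\qquad h(t)=\int_0^t\E[\Phi_{s,t}F_k(s)]\,ds .
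\]
We have $|\Phi_{s,t}|\le1$ and
\[
\int_0^t\!\int_t^{t'}(r-s)^{H-1}dr\,ds\le\frac{T^H}H\,(t'-t).
\]
By Lemma \ref{char}, $h$ is therefore Lipschitz, with a constant
\[
L_k\le K|k|^2\sup_{s\le T}\|F_k(s)\|_{L^2(\Omega)} .
\]

The function $\chi$ is absolutely continuous and decreases from $\chi(0)=1$. Differentiating \eqref{volt}, we get
\[
\frac1nG_k'+G_k=h'-\chi'*G_k,\qquad G_k(0)=0 .
\]
Thus $G_k$ is the convolution of the right side with $ne^{-nt}$, a kernel of integral one. Let $x(t)=\max_{[0,t]}|G_k|$, and let $x(t)=0$ for $t<0$. For any $\delta>0$,
\[
x(t)\le L_k+\int_0^\infty|\chi'(r)|\,x(t-r)\,dr\le L_k+(1-\chi(\delta))\,x(t)+\chi(\delta)\,x(t-\delta).
\]
That is, $x(t)\le x(t-\delta)+L_k/\chi(\delta)$. Choose $\delta=|k|^{-1/H}$, so that $\chi(\delta)\ge e^{-\nu-\eps^2/2}$. Iteration gives
\[
x(T)\le K\bigl(1+T|k|^{1/H}\bigr)L_k .
\]
The numbers $L_k$ decay faster than any power of $|k|$, uniformly in $n$. This proves the claim.
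\end{proof}

\subsection{Existence and uniqueness}\label{finish}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $T$, and denote the solution of order $n$ by $(u_n,G_n,v_n)$. By Lemmas \ref{high} and \ref{pressure}, $u_n$ and $G_n$ are bounded in every $L^\infty(0,T;\HH^j)$. Hence $v_n[b]$ and $\partial_tv_n[b]$ are bounded in these spaces, uniformly in $n$ and $b$. It follows that
\[
\|u_n(t)-u_n(s)\|_j\le K_j\bigl(|t-s|+\E|B_t-B_s|\bigr).
\]
Along a subsequence and for all $j$, we therefore have $u_n\to u$ in $C([0,T];\HH^j)$ and $G_n\to G$ weakly-$*$ in $L^\infty(0,T;\HH^j)$. Here $\dv u=0$, and $G=\nabla p$ with $p$ of zero mean.

For each path $b$, the sequence $v_n[b]$ is precompact in $C([0,T];\HH^j)$. Every limit point solves \eqref{lin} with $\Pi=I$, $a=u$ and $g=f-\nabla p$. So $v_n[b]$ converges to the unique solution $v[b]$ of that equation. By dominated convergence,
\[
\bar v=\lim\bar v_n=\lim\,(u_n+G_n/n)=u .
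\]
By Lemma \ref{euler}, $(u,p)$ solves \eqref{sys} on $[0,T]$.

Now let $(u_1,p_1)$ and $(u_2,p_2)$ be two solutions with the same data, and put $z=v_1-v_2$. Then $z(0)=0$ and
\[
\partial_tz+u_1^B\cdot\nabla z+(u_1-u_2)^B\cdot\nabla v_2=-(\nabla p_1-\nabla p_2)^B .
\]
The field $\E[\tau_{B_t}z]=u_1-u_2$ is divergence-free, so the pressure does not contribute to $\frac d{dt}\E\|z\|^2$. Since $\nabla v_2$ is bounded by a deterministic constant,
\[
\frac d{dt}\E\|z\|^2\le K\|u_1-u_2\|\,\E\|z\|\le K\,\E\|z\|^2 .
\]
Thus $z=0$, which gives $u_1=u_2$ and $p_1=p_2$. The solutions on different intervals are therefore consistent, and they define a global solution. Estimate \eqref{bound} was proved in Lemma \ref{h1}.
\end{proof}

\section{Some inequalities for the solution}

Part (i) of the next theorem is the counterpart of the energy identity in \cite[Section 5.2]{CS}.

\begin{thm}\label{ineq}
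Let $0<H<1/2$ and let $u$ be a solution of \eqref{sys} on $[0,T]$.

{\rm(i)} We have
\[
\frac12\|u(T)\|^2+\nu\int_0^T\!\|\nabla u\|^2dt+\kappa\Bigl(\int_0^T\!\|\nabla u\|^{1/H}dt\Bigr)^{2H}\le\frac12\|u_0\|^2+\int_0^T\!\la f,u\ra\,dt .
\]

{\rm(ii)} If $f=0$ and $u_0$ has zero mean, then $\|u(T)\|\le e^{-\nu T-\kappa T^{2H}}\|u_0\|$.

{\rm(iii)} Let $H<2/5$, and let $u_1,u_2$ be two solutions with the same force. Then
\[
\sup_{t\le T}\|u_1(t)-u_2(t)\|\le K\|u_1(0)-u_2(0)\|,
\]
where $K$ depends on the initial data only through a bound for their $L^2$ norms.
\end{thm}

\begin{proof}
(i) Let $A_H=\|\ell\|_{L^{1/H}(0,T)}$. Take $\mu=\kappa(\ell/A_H)^{1/H-2}$, or $\mu=0$ if $A_H=0$. Since $(1/H-2)q=1/H$, this function is admissible, and $\int_0^T\mu\ell^2=\kappa A_H^2$. Apply Lemma \ref{energy} and \eqref{jensen} with $\sigma=\nu+\mu$.

(ii) The constant $\mu=\kappa T^{2H-1}$ is admissible. By \eqref{weq}, $w$ has zero mean, so $\|\nabla w\|\ge\|w\|$. Use \eqref{basic} with $D=I$.

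(iii) Choose $\alpha$ with $1/5<\alpha<1-2H$. Let $\mu_*$ be defined by \eqref{mustar} from $u_2$. Put $\mu=\mu_*+c\,t^{-\alpha}$, where $c>0$ is chosen so that the second term has $L^q(0,T)$ norm $\kappa/2$. By \eqref{half}, $\mu$ is admissible. We use one splitting, with viscosity $\nu+\mu$, for both solutions.

Let $Y=\E\|\nabla w_2\|^2$. Lemma \ref{energy} gives $\min_{[0,t]}Y\le Kt^{\alpha-1}$. Lemma \ref{h1} then gives $Y(t)\le Kt^{\alpha-1}$.

Put $z=w_1-w_2$, $e_0=\E\|z\|^2$ and $e_1=\E\|\nabla z\|^2$. The pressure drops out of the balance for $e_0$ by \eqref{pair}. By \eqref{mean}, $\|u_1-u_2\|_{L^4}^2\le\E\|z\|_{L^4}^2$. Therefore
\begin{align*}
\tfrac12e_0'+\mu e_1&\le\E\bigl|\la(u_1-u_2)^R\cdot\nabla w_2,z\ra\bigr|\le Y^{1/2}\,\E\|z\|_{L^4}^2\\
&\le CY^{1/2}e_0^{1/4}(e_0+e_1)^{3/4}\le\mu(e_0+e_1)+C\mu^{-3}Y^2e_0 .
\end{align*}
We have $\int_0^T\mu\le\kappa T^{2H}$. Also $\mu^{-3}Y^2\le Kt^{5\alpha-2}$, which is integrable. Gronwall's lemma finishes the proof.
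\end{proof}

\begin{rem}
By (iii), for $H<2/5$ the map $u_0\mapsto u$ has a unique continuous extension to all divergence-free data in $L^2$, and the extension satisfies \eqref{bound}. The rate in (ii) is optimal up to the value of $\kappa$. Indeed, for $u_0=(\sin x_2,0,0)$ the solution is $u(t)=e^{-\nu t-\eps^2t^{2H}/2}u_0$.
\end{rem}

\section{Constructing a solution of the Navier--Stokes equations from the stochastic system}

By a Leray--Hopf solution of \eqref{ns} on $[0,T]$ we mean a weak solution in $L^\infty(0,T;L^2)\cap L^2(0,T;\HH^1)$ which is weakly continuous in $L^2$ and satisfies the energy inequality on every interval $[0,t]$.

\begin{thm}\label{limit}
Fix $H\le2/5$, $\nu$, $u_0$, $f$ and $T$. Let $u^\eps$ be the solution given by Theorem \ref{main}.

{\rm(i)} Let $\nu>0$. Every sequence $\eps\to0$ has a subsequence along which $u^\eps$ converges in $L^2((0,T)\times\T^3)$ to a Leray--Hopf solution of \eqref{ns}.

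{\rm(ii)} Let $\nu\ge0$. If \eqref{ns} has a smooth solution $U$ on $[0,T]$, then
\[
\sup_{t\le T}\|u^\eps(t)-U(t)\|=O(\eps).
\]
\end{thm}

We first prove a comparison lemma, which holds for all $H<1/2$.

\begin{lem}\label{compare}
Let $u$ solve \eqref{sys} on $[0,T]$. Let $(R,N)$ be a splitting with constant viscosity $\sigma$, and put $\varrho^2=\sup_{t\le T}\E|R_t|^2$. Let $U$ be a smooth divergence-free field with $U(0)=u_0$ and
\[
\partial_tU+U\cdot\nabla U+\nabla\pi=\sigma\Delta U+f+\mathcal E .
\]
Then, with $J=\int_0^T\|\nabla U\|_{L^\infty}dt$,
\[
\sup_{t\le T}\|u-U\|\le e^{J}\Bigl(\varrho\,(1+2J)\sup_{t\le T}\|\nabla U\|+\int_0^T\bigl(\|\mathcal E\|+\varrho\|\nabla f\|+\varrho\|\nabla^2\pi\|\bigr)dt\Bigr).
\]
\end{lem}

\begin{proof}
Put $z=w-U$ and $e_0=\E\|z\|^2$. Since $u-U=\E[\tau_Rz]+\E[\tau_RU-U]$,
\begin{equation}\label{cmp}
\|u-U\|\le e_0^{1/2}+\varrho\|\nabla U\|,\qquad(\E\|u^R-U\|^2)^{1/2}\le e_0^{1/2}+2\varrho\|\nabla U\| .
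\end{equation}
By \eqref{weq},
\begin{multline*}
\partial_tz+u^R\cdot\nabla z-\sigma\Delta z=-(u^R-U)\cdot\nabla U-\mathcal E+(f^R-f)\\+(\nabla\pi-\nabla\pi^R)-(\nabla p-\nabla\pi)^R .
\end{multline*}
The last term is orthogonal to $U$. By \eqref{pair}, its inner product with $w$ has zero expectation. Hence
\[
\tfrac12e_0'\le e_0^{1/2}\Bigl(\|\nabla U\|_{L^\infty}\bigl(e_0^{1/2}+2\varrho\|\nabla U\|\bigr)+\|\mathcal E\|+\varrho\|\nabla f\|+\varrho\|\nabla^2\pi\|\Bigr).
\]
Since $e_0(0)=0$, Gronwall's lemma and \eqref{cmp} give the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{limit}]
Use the splitting with $R=\eps B^H$ and $\sigma=\nu$. Then $\varrho=\sqrt3\,\eps T^H$, and (ii) is Lemma \ref{compare} with $\mathcal E=0$.

For (i), Lemma \ref{energy} bounds $u^\eps$ in $L^\infty(0,T;L^2)\cap L^2(0,T;\HH^1)$, uniformly in $\eps$. Let $\phi$ be a divergence-free trigonometric polynomial and put $m=\tau_Rw$. Testing \eqref{weq} with $\phi$, we get
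\[
\la m(t),\tau_{R_t}\phi\ra=\la u_0,\phi\ra+\int_0^t\bigl(\la m,(u^\eps\cdot\nabla+\nu\Delta)\tau_R\phi\ra+\la f,\tau_R\phi\ra\bigr)ds .
\]
We have $\E m=u^\eps$, $\E\|m\|^2\le M^2$ and $\|\tau_R\phi-\phi\|_{C^2}\le C\|\phi\|_{C^3}|R|$. Taking expectations gives
\[
\la u^\eps(t),\phi\ra=\la u_0,\phi\ra+\int_0^t\bigl(\la u^\eps,(u^\eps\cdot\nabla+\nu\Delta)\phi\ra+\la f,\phi\ra\bigr)ds+O(\eps),
\]
uniformly in $t\le T$. The integrand is bounded uniformly in $\eps$. So, along a subsequence, every Fourier coefficient of $u^\eps$ converges uniformly on $[0,T]$. With the bound in $L^2(0,T;\HH^1)$, this gives convergence in $L^2((0,T)\times\T^3)$. The limit is a weakly continuous weak solution of \eqref{ns}. Its energy inequality follows from Theorem \ref{ineq}(i) by lower semicontinuity.
\end{proof}

\section{The exponent $2/5$}

Let $f=0$. For $H\le2/5$, Theorem \ref{main} provides a constant $K_0$ with the following property:
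\begin{equation}\label{tame}
\begin{gathered}
\text{every $u_0$ with $\|u_0\|\le1$ has a solution on $[0,1]$,}\\
\text{and this solution satisfies }\sup_{t\le1}\|\nabla u(t)\|\le K_0\|\nabla u_0\| .
\end{gathered}
\end{equation}

\begin{thm}\label{sharp}
Let $2/5<H<1/2$, $\nu\ge0$, $\eps>0$ and $f=0$. Then no constant $K_0$ has property \eqref{tame}.
\end{thm}

\begin{proof}
Suppose that $K_0$ exists. We use the classical shear flow of DiPerna and Majda \cite{DM},
\[
V(t,x)=\bigl(\sin x_2,\ 0,\ \cos(x_1-t\sin x_2)\bigr).
\]
It solves the Euler equations with zero pressure, and $\|\nabla V(t)\|\to\infty$ as $t\to\infty$. Fix $S$ such that $\|\nabla V(S)\|>K_0\|\nabla V(0)\|$.

Since $V$ has zero mean, $V=\operatorname{curl}\Psi$ for a smooth periodic $\Psi$. For an integer $L\ge1$, choose a cutoff $\eta_L$ on $\R^3$ which equals $1$ on $[0,2\pi L]^3$ and vanishes at distance greater than $1$ from this cube. We take its derivatives bounded uniformly in $L$. Let $V_L=\operatorname{curl}(\eta_L\Psi)$. For $t\le S$, the residual $\partial_tV_L+V_L\cdot\nabla V_L$ is bounded uniformly in $L$ and is supported in a set of volume $O(L^2)$.

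Put
\[
U(t,x)=\alpha V_L(\alpha\lambda t,\lambda x),\qquad\alpha=c\,(\lambda/L)^{3/2},\qquad T=\frac S{\alpha\lambda}.
\]
Here $c>0$ does not depend on $L$ or $\lambda$, and it is so small that $\|U(0)\|\le1$. When $\lambda$ is large compared with $L$, we have $T\le1$ and the support of $U$ lies in a small cube. We then regard $U$ as a field on $\T^3$. Let $\mathcal E=\partial_tU+U\cdot\nabla U$. A change of variables gives, for $t\le T$ and with constants independent of $L$ and $\lambda$,
\[
\int_0^T\|\nabla U\|_{L^\infty}dt\le K,\qquad\int_0^T\|\mathcal E\|\,dt\le KL^{-1/2},\qquad\|\Delta U(t)\|\le K\lambda^2,
\]
\[
\|\nabla U(t)\|^2=c^2\lambda^2\bigl(\|\nabla V(\alpha\lambda t)\|^2+O(1/L)\bigr).
\]

Let $u$ be the solution with $u_0=U(0)$. Apply Lemma \ref{compare} with the splitting $(B,0)$, for which $\varrho\le KT^H$. We get
\[
\|u(T)-U(T)\|\le K\bigl(L^{-1/2}+\lambda T^H\bigr).
\]
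For fixed $L$, the term $\lambda T^H$ is a multiple of $\lambda^{1-5H/2}$, which tends to $0$ as $\lambda\to\infty$. At time $T$,
\[
\|\nabla u\|\,\|\nabla U\|\ge\la\nabla u,\nabla U\ra\ge\|\nabla U\|^2-\|u-U\|\,\|\Delta U\| .
\]
Let $\lambda\to\infty$ and then $L\to\infty$. The lower limit of $\|\nabla u(T)\|/\|\nabla u_0\|$ is at least $\|\nabla V(S)\|/\|\nabla V(0)\|>K_0$. This contradicts \eqref{tame}.
\end{proof}

\section{Appendix: the $d$-dimensional torus}

\begin{thm}
Let $d\ge2$, $\nu\ge0$, $\eps>0$ and $0<H<2/(d+2)$. Then system \eqref{sys} on $\T^d$ has a unique global solution for all smooth divergence-free $u_0$ and $f$.
\end{thm}

\begin{proof}
Put $\gamma=1+d/2$ and fix an integer $j>\gamma$. Estimate \eqref{kp} holds for such $j$. In the proof of Theorem \ref{main}, the dimension mattered only for the bounds on $u$ in Lemmas \ref{h1} and \ref{high}. It is therefore enough to bound $\max_{t\le T}\|u(t)\|_j$ for solutions of order $n$, uniformly in $n$. The last paragraph of the proof of Lemma \ref{high}, Lemma \ref{pressure} and Section \ref{finish} then apply unchanged.

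Increase $M$ so that $M\ge1$. Suppose that the maximum is attained at $t_*$, and write it as $M\Lambda^j$. We derive a contradiction if $\Lambda$ exceeds a constant independent of $n$.

For a splitting with viscosity $\nu+\mu$, put
\[
y=\E\|w\|_j^2,\qquad\zeta=(y/M^2)^{1/j},\qquad\zeta_*=\Lambda^2/2 .
\]
By \eqref{jensen}, $\zeta(t_*)\ge\Lambda^2$ for every admissible $\mu$. We use \eqref{kp}, the bound $\E\|w\|^2\le M^2$, and the interpolation inequality
\[
\|\nabla\phi\|_{L^\infty}\le K\|\phi\|^{1-\gamma/j}\|\phi\|_j^{\gamma/j}.
\]
With H\"older's inequality they give
\[
\E|\la u^R\cdot\nabla w,w\ra_j|\le KM\bigl(\Lambda^\gamma+\Lambda^j\zeta^{(\gamma-j)/2}\bigr)y .
\]
H\"older's inequality also gives $\E\|w\|_{j+1}^2\ge y\zeta$, so that $\E\|\nabla w\|_j^2\ge y(\zeta-1)$. For $\Lambda\ge2$, \eqref{basic} therefore implies
\begin{equation}\label{ode}
j\zeta'\le K\Lambda^\gamma\zeta-\mu\zeta^2\qquad\text{whenever }\zeta\ge\zeta_* .
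\end{equation}

Choose $\theta$ with $\gamma<\theta<1/H$, and put $\delta=\Lambda^{-\theta}$. Suppose first that $t_*\le\delta$, and take $\mu=0$. For large $\Lambda$ we have $\zeta(0)\le\zeta_*$, and \eqref{ode} gives
\[
\zeta(t_*)\le\zeta_*\exp(K\Lambda^{\gamma-\theta})<\Lambda^2 .
\]
This is a contradiction.

Suppose now that $t_*>\delta$. Take $\mu=\kappa\delta^{2H-1}$ on $[t_*-\delta,t_*]$ and $\mu=0$ elsewhere. This function is admissible. Since $H\theta<1$, on this interval and for large $\Lambda$ we have
\[
\mu\zeta_*=\tfrac12\kappa\Lambda^{\theta+2-2H\theta}\ge2K\Lambda^\gamma .
\]
So $j\zeta'\le-\mu\zeta^2/2$ there whenever $\zeta\ge\zeta_*$. Whatever the value of $\zeta(t_*-\delta)$, it follows that
\[
\zeta(t_*)\le\max\Bigl\{\zeta_*,\ \frac{2j}{\kappa\delta^{2H}}\Bigr\}=\max\Bigl\{\frac{\Lambda^2}2,\ \frac{2j}\kappa\Lambda^{2H\theta}\Bigr\}<\Lambda^2
\]
for large $\Lambda$. This is again a contradiction.
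\end{proof}

\end{document}
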